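# Screw motion surfaces of constant mean curvature via circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** One substitution turns a screw motion surface in $\mathbb E(\kappa,\tau)$ with mean curvature $H$ into a curve of geodesic curvature $2H$ in the surface of constant curvature $\kappa$. Käse's classification of the supercritical surfaces of constant mean curvature then becomes the list of positions of a circle relative to a point. The vertical period becomes the integral of a radial function over the enclosed disc. This gives a short proof of Käse's existence theorem for tubes. It also proves the uniqueness and the sharp existence range conjectured by Käse and Torralbo.

## 1. Introduction

### Setting

Let $M$ be the complete simply connected surface of curvature $\kappa$. In polar coordinates about a point $o$ its metric is $dr^2+S(r)^2d\varphi^2$, $0<r<R$. Here $S(r)$ is $\sin(\sqrt\kappa\,r)/\sqrt\kappa$, $r$, or $\sinh(\sqrt{-\kappa}\,r)/\sqrt{-\kappa}$, according to the sign of $\kappa$. We have $R=\pi/\sqrt\kappa$ if $\kappa>0$, and $R=\infty$ otherwise. The *poles* are $o$ and, if $\kappa>0$, its antipode. Put $C=dS/dr$ and $u(r)=\int_0^rS=2S(r/2)^2$. Then

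$$C=1-\kappa u,\qquad S^2=u(2-\kappa u).\tag{1}$$

As in [K], we use the model

$$g=dr^2+S^2d\theta^2+(dz-2\tau u\,d\theta)^2,\qquad (r,\theta,z)\in(0,R)\times\mathbb R/2\pi\mathbb Z\times\mathbb R .$$

This is $\mathbb E(\kappa,\tau)$ without the *axes*, which are the fibres over the poles. For Berger spheres it is a covering of that set, and one passes to the sphere by reading $z$ modulo $8\pi\tau/\kappa$. All $(\kappa,\tau)\in\mathbb R^2$ are allowed.

The group $G_a$ of screw motions of pitch $a$ is generated by $\partial_\theta+a\partial_z$. The length $W(r)$ of this field satisfies

$$W^2=S^2+(a-2\tau u)^2=a^2+2bu-ku^2,\qquad b=1-2a\tau,\quad k=\kappa-4\tau^2.\tag{2}$$

An invariant surface is swept out by a regular *profile curve* $(r(t),h(t))$:

$$X(t,\theta)=\big(r(t),\ \theta,\ h(t)+a\theta\big).$$

Here $\theta\in\mathbb R/2\pi\mathbb Z$ if $a=0$, and $\theta\in\mathbb R$ otherwise. Topological types refer to this immersion into the model. We take profiles to be maximal, and we identify vertical translates. We parametrize the profile by arclength in the orbit space, which means that

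$$r'=\cos\sigma,\qquad h'=\frac WS\sin\sigma\tag{3}$$

for an angle function $\sigma$.

If $\kappa>0$, the isometry $(r,\theta,z)\mapsto(R-r,\ \theta,\ 4\tau\theta/\kappa-z)$ of $\mathbb E(\kappa,\tau)$ *exchanges the axes*. It replaces the pitch $a$ by $4\tau/\kappa-a$, and the profile $(r,h)$ by $(R-r,-h)$.

Unless stated otherwise, $H$ is a constant with $H>0$ and $4H^2+\kappa>0$ (non-minimal and supercritical). Equivalently, there is $\rho\in(0,R/2)$ with $C(\rho)/S(\rho)=2H$. Put

$$\omega=\sqrt{4H^2+\kappa},\qquad J_{\max}=\frac1{\omega+2H},\qquad J=S\sin\sigma-2Hu .$$

The quantity $J$ is the *energy*. By (1), $S(\rho)=1/\omega$ and $\omega u(\rho)=J_{\max}$. For $\kappa\ne0$ we have $J_{\max}=(\omega-2H)/\kappa$.

### Results

**Theorem 1** ([K, Theorem A = Theorem 3.1]). *The $G_a$-invariant surfaces of mean curvature $H$ form a continuous one-parameter family, parametrized by the energy, which is constant on each of them. The energy ranges over $(-\infty,J_{\max}]$ if $\kappa\le0$, and over $[-4H/\kappa-J_{\max},\,J_{\max}]$ if $\kappa>0$. In the latter case exchanging the axes replaces $J$ by $-4H/\kappa-J$, so we may assume $J\ge-2H/\kappa$. All the surfaces are cylindrically bounded, and they are as follows.*

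1. *$J=J_{\max}$: the **vertical cylinder** $r\equiv\rho$.*
2. *$0<J<J_{\max}$: **unduloid type**. The height $h$ is strictly increasing, and $r,\sigma$ are periodic. The surface is an embedded cylinder ($a=0$) or an immersed plane ($a\neq0$).*
3. *$J=0$: **sphere type**. The profile is a simple arc with both ends on the axis, and $h$ is strictly increasing. The surface is a twice punctured sphere ($a=0$) or an immersed incomplete strip ($a\ne0$).*
4. *$J<0$: the angle $\sigma$ is strictly increasing, and $r$, $h'$, $\sigma \bmod 2\pi$ are periodic. Let $\Delta$ be the increment of $h$ while $\sigma$ increases by $2\pi$.*
   - *If $\Delta>0$ (**nodoid type I**) or $\Delta<0$ (**nodoid type II**), the surface is an immersed cylinder ($a=0$) or plane ($a\ne0$).*
   - *If $\Delta=0$ (**tube**), the profile is a simple loop, and the surface is an immersed torus or cylinder.*

In the next two theorems the whole range of energies is allowed. For $k\ne0$ put $\varepsilon=\operatorname{sgn}k$ and $u_*=b/k$. Consider the condition that $W$ has a critical point $r_*\in(0,R)$, that is, $G_a$ has a geodesic orbit off the axes. By (2) it reads

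$$u_*>0\quad\text{and}\quad\kappa u_*<2,\tag{A}$$

and then $u(r_*)=u_*$.

**Theorem 2** ([K, Theorem B = Theorem 3.6]). *Let $k\neq0$. If (A) fails, there is no tube of pitch $a$. If (A) holds, there is a tube of pitch $a$ and mean curvature $H$ whenever*

$$\kappa u_*\le1\ \text{ and }\ H^2\ge\frac{2\tau^2-a\tau\kappa}{4a\tau-2},\qquad\text{or}\qquad \kappa u_*\ge1\ \text{ and }\ H^2\ge\frac{2\tau^2-a\tau\kappa}{4a\tau+2-16\tau^2/\kappa}.$$

To compare with [K], note that $u_*>0$ means $a\tau\varepsilon<\varepsilon/2$. For $\kappa>0$, the condition $\kappa u_*\le 1$ means $a\tau\varepsilon\ge2\tau^2\varepsilon/\kappa$, and $\kappa u_*<2$ means $a\tau\varepsilon>4\tau^2\varepsilon/\kappa-\varepsilon/2$. So the ranges of the pitch are exactly those of [K], where the inequalities for $H$ are strict.

**Theorem 3.** *Let $k\ne0$ and assume (A). For each $H$ there is at most one tube of pitch $a$. There is $H_0\ge0$ such that a tube of pitch $a$ and mean curvature $H\geq 0$ exists if and only if $H>H_0$.*

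*Choose the axis so that $\kappa u_*\le1$. If $\kappa u_*=1$, then $H_0=0$. Otherwise $H_0$ is the unique value of $H$ for which the sphere type profile has total height $\pi|a|$.*

### Previous work

Theorems 1 and 2 are due to Käse [K]. They extend work of Delaunay, do Carmo–Dajczer, Hsiang–Hsiang, Tomter, Figueroa–Mercuri–Pedrosa, Pedrosa–Ritoré, Montaldo–Onnis, Sa Earp–Toubiana, Torralbo and Peñafiel; see the references in [K].

Käse's is the only proof in full generality that I know. It uses the reduction theorem of Back, do Carmo and Hsiang, followed by separate qualitative studies of a nonlinear system for positive, negative and zero energy. Tubes are then found through a long computation of $dh/d\sigma$ and a case analysis.

Caddeo, Onnis and Piu [COP] integrate the equation explicitly by way of Bour's theorem. Manzano [M] gives explicit tubes around horizontal geodesics. Liu and Ma [LM] construct rotational tubes in Berger spheres by a phase plane analysis and an asymptotic formula for the period.

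The first paragraph of Theorem 3 is the conjecture in the introduction of Käse and Torralbo [KT]. It was known for $\kappa u_*=1$ [K], and uniqueness was known in Heisenberg space for large $H$ [KT]. To my knowledge the general case is new.

### What is new

The proofs rest on two observations.

- The substitution $dh=W\,d\varphi$ turns each profile into a circle in $M$. Global existence, periodicity, turning points and bounds on $r$ then need no ODE analysis.
- By Stokes' theorem, $\Delta$ is the integral of $dW/du$ over the enclosed disc. This replaces the computation of $dh/d\sigma$.

Sections 2–4 prove Theorems 1 and 2 starting from the metric. Section 5 is needed only for Theorem 3. No result of the cited papers is used.

For surfaces of revolution in $\mathbb R^3$, the use of a plane curve of curvature $2H$ goes back to Kenmotsu [Ke1, Ke2]. Formula (4) below and the energy are known [COP, K]. The point here is to read (4) as a geodesic curvature in $M$, for all $\kappa,\tau,a$.

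## 2. Mean curvature is geodesic curvature

Given a profile $(r,h)$, define a curve $\Gamma=(r,\varphi)$ in $M$ by

$$dh=W(r)\,d\varphi .$$

By (3), $\Gamma$ has unit speed and makes the angle $\sigma$ with $\partial_r$. Conversely, every unit speed curve in $M$ that avoids the poles gives a profile. Profiles up to vertical translation thus correspond bijectively to such curves up to rotation about $o$.

**Lemma.** *For every invariant surface, the mean curvature $H$, constant or not, is half the geodesic curvature of $\Gamma$:*

$$2H=\sigma'+\frac CS\sin\sigma .\tag{4}$$

*Proof.* Use local coordinates $(r,h,\theta)$, where $h=z-a\theta$. Completing the square gives

$$g=dr^2+\frac{S^2}{W^2}\,dh^2+W^2(d\theta+m\,dh)^2,\qquad m=\frac{a-2\tau u}{W^2}.$$

So the volume density is $S$, and a unit normal is

$$N=-\sin\sigma\,\partial_r+\frac WS\cos\sigma\,(\partial_h-m\,\partial_\theta).$$

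Extend $\sigma$ locally to a function of $(r,h)$. Nothing depends on $\theta$, so

$$2H=-\operatorname{div}N=\frac{\partial_r(S\sin\sigma)-\partial_h(W\cos\sigma)}S=\frac CS\sin\sigma+r'\,\partial_r\sigma+h'\,\partial_h\sigma .$$

This is (4). Its right side is Liouville's formula for the geodesic curvature in the metric $dr^2+S^2d\varphi^2$. ∎

## 3. Proof of Theorem 1

**The family.** A positively oriented circle of radius $\rho$ has geodesic curvature $2H$, and there is one tangent to each unit vector. A curve is determined by its curvature and its initial unit tangent. By the Lemma, the surfaces therefore correspond to these circles, with a pole deleted if the circle passes through one.

Up to rotation about $o$, such a circle is determined by the distance $\ell$ from $o$ to its centre. Let $D_\ell$ be the closed disc of radius $\rho$ with centre $(r,\varphi)=(\ell,0)$.

**The energy.** By (4),

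$$J'=\cos\sigma\,(C\sin\sigma+S\sigma'-2HS)=0 .$$

The geodesic from $o$ through the centre leaves $D_\ell$ orthogonally after length $\ell+\rho$. Evaluating $J$ there gives

$$J=S(\ell+\rho)-2Hu(\ell+\rho).$$

(If $\ell+\rho>R$, that point has $r=2R-\ell-\rho$ and $\sin\sigma=-1$, which gives the same value. If $\ell+\rho=R$, take a limit along the circle.)

Since $1=\omega S(\rho)$ and $2H=\omega C(\rho)$, the addition formula for $S$ gives $dJ/d\ell=-\omega S(\ell)$. For $\ell=\rho$ the circle passes through $o$, where $S=u=0$, so $J=0$. Hence

$$J=\omega\big(u(\rho)-u(\ell)\big)=J_{\max}-\omega\,u(\ell).\tag{5}$$

Thus $\ell\mapsto J$ is a decreasing homeomorphism onto the stated range.

For $\kappa>0$, exchanging the axes acts on $\Gamma$ by the rotation $(r,\varphi)\mapsto(R-r,-\varphi)$ of $M$. It replaces $\ell$ by $R-\ell$, and so $J$ by $-4H/\kappa-J$. We may therefore assume $\ell\le R/2$, which is $J\ge-2H/\kappa$.

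**The shape.** Start at the point $(\ell+\rho,0)$, with $h(0)=0$ and $\sigma(0)=\pi/2$. The circle has length $T=2\pi/\omega$, and we read off the following.

- We have $r\le\ell+\rho<R$, so the surface is cylindrically bounded.
- By symmetry, $r$ is even and $h$ is odd.
- If $\ell>0$, then $r'<0$ on $(0,T/2)$, where $r$ falls from $\ell+\rho$ to $|\ell-\rho|$.
- If $\ell\ne\rho$, the profile is defined on $\mathbb R$, and $r$, $h'$, $\sigma\bmod2\pi$ are $T$-periodic. If $\ell=\rho$, it is defined on $(-T/2,T/2)$.
- The profile depends continuously on $(\ell,t)$ wherever it is defined, so the family is continuous.

By (5), the four cases of the theorem are the four positions of $o$ relative to the circle.

*Case 1: $o$ is the centre.* Then $r\equiv\rho$.

*Case 2: $o$ is another interior point.* Here $S\sin\sigma=J+2Hu>0$. So $\sigma$ stays in $(0,\pi)$ and is periodic, and $h'$ is positive and periodic. The profile is a graph over the whole $h$-axis. It sweeps out an embedded cylinder if $a=0$, and an immersed plane otherwise.

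*Case 3: $o$ is on the circle.* Here $S\sin\sigma=2Hu$. By (1) and (3), $h'=2HW/(2-\kappa u)$, which is positive and bounded. Also $r\to0$ as $t\to\pm T/2$. So the profile is a simple arc of finite length joining two distinct points of the axis. It sweeps out a twice punctured sphere if $a=0$, and an incomplete strip otherwise.

*Case 4: $o$ is outside.* Substituting $S\sin\sigma=J+2Hu$ and (1) into (4) gives

$$S^2\sigma'=(2H+\kappa J)\,u-J>0,$$

because $J<0$ and $2H+\kappa J\ge0$. On $[0,T/2]$ the function $\cos\sigma=r'$ vanishes exactly at the endpoints. So $\sigma$ runs from $\pi/2$ to $3\pi/2$ there, and by symmetry it gains $2\pi$ in each period. Thus

$$\Delta=h(t+T)-h(t)=2h(T/2).$$

If $\Delta\neq0$, the profile is a properly immersed line. It sweeps out an immersed cylinder if $a=0$, and an immersed plane otherwise.

If $\Delta=0$, the profile is closed. On $[0,T/2]$ the height starts at $0$, rises until $\sigma=\pi$, and then falls back to $0$. So this half of the profile is a graph over an $r$-interval, with $h>0$ except at its ends. The other half is its mirror image in $h=0$. The loop is therefore simple. It sweeps out a torus if the orbits are closed, and a cylinder otherwise. ∎

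## 4. Proof of Theorem 2

By Theorem 1, applied to either axis, a tube can occur only if $D_\ell$ contains no pole, that is, if $\rho<\ell<R-\rho$. Define

$$f=\frac{dW}{du}=\frac{b-ku}W,\qquad P(\ell)=\int_{D_\ell}f\,dA .$$

Since $dA=du\wedge d\varphi$, Stokes' theorem gives

$$\Delta=\oint_{\partial D_\ell}W\,d\varphi=P(\ell)\qquad(\rho<\ell<R-\rho).\tag{6}$$

We have $f\,dA=W_r\,dr\wedge d\varphi$, and $W_r^2\le C^2+4\tau^2S^2$ by (2). So $f$ is locally integrable on $M$, and $P$ is continuous in $\ell$ and $\rho$, even when $D_\ell$ meets a pole.

If (A) fails, then $f$ has no zero for $0<r<R$. By (6), there is no tube.

Now assume (A). Exchanging the axes replaces $r_*$ by $R-r_*$, and so $\kappa u_*$ by $2-\kappa u_*$. It also interchanges the two bounds in the theorem. So we may assume $\kappa u_*\le1$. By (2),

$$\varepsilon f=\psi(u_*-u),\qquad\psi(x)=\frac{|k|\,x}{\sqrt{W(r_*)^2-kx^2}} .\tag{7}$$

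The function $\psi$ is odd. It is strictly increasing, since its derivative is $|k|W(r_*)^2\,(W(r_*)^2-kx^2)^{-3/2}$. We now test two discs.

**A distant disc has $\varepsilon P\le0$.** If $\kappa\le0$, take $\ell_1=r_*+\rho$. Then $\varepsilon f\le0$ on $D_{\ell_1}$.

If $\kappa>0$, take $\ell_1=R/2$. The disc is then symmetric under reflection in the equator, which sends $u$ to $2/\kappa-u$. At two mirror points the arguments of $\psi$ add up to $2u_*-2/\kappa\le0$. So the two values of $\varepsilon f$ have a nonpositive sum.

In both cases $\rho<\ell_1<R-\rho$ and $\varepsilon P(\ell_1)\le0$.

**The disc through $o$ has $\varepsilon P>0$.** Write $\partial D_\rho$ as $r=r(\varphi)$, $|\varphi|<\pi/2$. Since $W(0)=|a|$, integration along rays gives

$$P(\rho)=\int_{-\pi/2}^{\pi/2}\big(W(r(\varphi))-|a|\big)\,d\varphi,\qquad\text{where}\quad W^2-a^2=ku\,(2u_*-u).\tag{8}$$

On this circle $0<u<u(2\rho)=2/\omega^2$, except at two points. So $\varepsilon P(\rho)>0$ as soon as $\omega^2u_*\ge1$. This inequality is the hypothesis of the theorem:

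$$H^2\ge\frac14\Big(\frac kb-\kappa\Big)=\frac{2\tau^2-a\tau\kappa}{4a\tau-2}.$$

By continuity $P$ has a zero in $(\rho,\ell_1]$, and by (6) this zero gives a tube. ∎

**Remarks.** (a) In the space forms, $k=0$, formula (6) shows that $\Delta$ has the sign of $1-2a\tau$. This is [K, Theorem 3.9].

(b) For $\ell<\rho$, Stokes' theorem on the punctured disc gives $h(t+T)-h(t)=P(\ell)+2\pi|a|$. Vertical translation by $2\pi a$ belongs to $G_a$. So the continuous function $P$ is a vertical period of the surface on both sides of $J=0$.

## 5. Proof of Theorem 3

We keep the normalization $\kappa u_*\le1$. We use two classical devices: comparison by reflection, and the monotone likelihood ratio argument from statistics.

**Uniqueness.** Let $\ell<\tilde\ell$, and let $\iota$ be the reflection of $M$ that exchanges the centres of $D_\ell$ and $D_{\tilde\ell}$. Every $x\in D_\ell\setminus D_{\tilde\ell}$ is strictly closer to the first centre than to the second, and so is $o$. Thus $x$ and $o$ lie strictly on the same side of the mirror. The mirror is also the perpendicular bisector of $x$ and $\iota x$, so $r(x)<r(\iota x)$.

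By (7), $\varepsilon f$ is a strictly decreasing function of $r$. Hence

$$\varepsilon P(\ell)-\varepsilon P(\tilde\ell)=\int_{D_\ell\setminus D_{\tilde\ell}}\varepsilon\,(f-f\circ\iota)\,dA>0 .$$

So $\varepsilon P$ is strictly decreasing, and there is at most one tube. The inequality $\varepsilon P(\ell_1)\le0$ of Section 4 holds for every supercritical $H>0$. Therefore

$$\text{a tube exists}\iff Q(H):=\varepsilon P(\rho)>0.\tag{9}$$

The function $Q$ is continuous on $(H_c,\infty)$, where $H_c=\frac12\sqrt{\max(-\kappa,0)}$. By Section 4, it is positive when $\omega^2u_*\ge1$.

**$Q$ changes sign at most once.** Put $v=u/S$, which is strictly increasing in $r$ by (1). By the law of cosines, $D_\rho$ is given by $\cos\varphi\ge2Hv(r)$. Let $\alpha(x)=\arccos x$ for $0\le x\le1$, and $\alpha(x)=0$ for $x\geq1$. Integrating first in $\varphi$ gives

$$Q(H)=2\int_0^R\varepsilon W_r\;\alpha(2Hv)\,dr .\tag{10}$$

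Let $H_c<H_1<H_2$ and $q=H_2/H_1$. Write $\alpha(qx)=\lambda(x)\alpha(x)$, with $\lambda=0$ for $x\ge1/q$. On $(0,1/q)$ we have

$$x\,\frac{d}{dx}\log\lambda=E(x)-E(qx)<0,\qquad E(x)=\frac{x}{\sqrt{1-x^2}\,\arccos x},$$

because $E$ is strictly increasing. So $\lambda$ is nonincreasing, and strictly decreasing near $0$. Put $\lambda_*=\lambda(2H_1v(r_*))\ge0$. Then

$$Q(H_2)-\lambda_*Q(H_1)=2\int_0^R\varepsilon W_r\,\big(\lambda(2H_1v)-\lambda_*\big)\,\alpha(2H_1v)\,dr>0 .$$

Indeed, the factors $\varepsilon W_r$ and $\lambda(2H_1v)-\lambda_*$ are both nonnegative for $r<r_*$ and both nonpositive for $r>r_*$, and the integrand is positive for small $r$.

Thus $Q(H_1)\ge0$ implies $Q(H_2)>0$. It follows that $Q$ has at most one zero, and that $\{Q>0\}=(H_0,\infty)$ for some $H_0\ge H_c$.

**The value of $H_0$.** If $\kappa u_*=1$, then $\omega^2u_*\ge1$ for all $H>0$, so $H_0=0$.

If $\kappa u_*<1$, then $Q$ is negative near $H_c$:

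- For $\kappa>0$ and $H\to0$, formula (10) gives $Q\to\pi\varepsilon\,(W(R)-|a|)$. This is negative by the identity for $W^2-a^2$ in (8), with $u=2/\kappa$.
- For $\kappa\le0$ and $H\to H_c$, the area of $D_\rho$ tends to infinity. The function $\varepsilon f$ is integrable on $\{r\le r_*+1\}$ and is bounded above by a negative constant outside this set. So $Q\to-\infty$.

Hence $H_0$ is the unique zero of $Q$. By (8), $P(\rho)$ is the total height of the sphere type profile minus $\pi|a|$. This gives the stated description of $H_0$.

**The remaining values $0\le H\le H_c$.** The Lemma and the conservation of $J$ hold for these values too. If $\kappa\le0$, complete curves of constant geodesic curvature $2H\le\sqrt{-\kappa}$ are unbounded, so no profile is closed. If $\kappa>0$, then $H=0$ and $S\sin\sigma=J$. So either $h'$ never vanishes or $r'=\pm1$, and again no profile is closed. Together with (9), this proves the theorem. ∎

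## References

[COP] R. Caddeo, I. I. Onnis, P. Piu, *Bour's theorem and helicoidal surfaces with constant mean curvature in the Bianchi–Cartan–Vranceanu spaces*, arXiv:2102.00873.

[K] P. Käse, *Screw motion surfaces of constant mean curvature in homogeneous 3-manifolds*, arXiv:2203.10968.

[KT] P. Käse, F. Torralbo, *Invariant constant mean curvature tubes in homogeneous spaces*, J. Math. Anal. Appl. 556 (2026), 130110; arXiv:2412.16070.

[Ke1] K. Kenmotsu, *Surfaces of revolution with prescribed mean curvature*, Tôhoku Math. J. 32 (1980), 147–153.

[Ke2] K. Kenmotsu, *Surfaces of revolution with periodic mean curvature*, Osaka J. Math. 40 (2003), 687–696.

[LM] J. Liu, X. Ma, *Embedded constant mean curvature tori in hemispheres of Berger spheres*, arXiv:2609.23484.

[M] J. M. Manzano, *Invariant constant mean curvature tubes around a horizontal geodesic in $\mathbb E(\kappa,\tau)$-spaces*, arXiv:2305.09014.
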